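# A short proof of the Hu–Niu resolution theorem for genus two stable maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu and Niu constructed a smooth stack of genus two curves with divisors and twisted fields, and used it to resolve $\overline M_2(\mathbb P^n,d)$. We give a short proof of their theorem. Our resolution is a single base change from the stack of weighted curves, so no gluing is needed. It diagonalizes all the complexes $R\pi_*f^*\mathcal O(k)$ at once, on the whole moduli space.

## 1. Introduction

We work over an algebraically closed field of characteristic zero. Put $\overline M=\overline M_2(\mathbb P^n,d)$.

Let $\mathfrak M$ be the stack of connected nodal genus two curves with nonnegative integer weights on their components, of total weight $d$, such that each smooth rational component of weight zero has at least three nodes. It is smooth, of finite type, and étale over the stack of nodal curves [HL1]. Multidegree defines a map $\overline M\to\mathfrak M$.

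Let $\mathfrak D$ be the stack of pairs $(C,D)$, where $D$ is a reduced divisor in the smooth locus whose multidegree is such a weighting. The map $\mathfrak D\to\mathfrak M$ is smooth and surjective. The stack $\mathfrak D_2$ of [HN] is the disjoint union of these stacks over all $d$.

For a hyperplane $H$, let $\overline M_H\subset\overline M$ be the open locus where $(C,f^{-1}H)\in\mathfrak D$. These loci cover $\overline M$.

**Theorem.** For each $d$ there is a finite sequence of blow-ups $\widetilde{\mathfrak M}\to\mathfrak M$ with smooth centres, independent of $n$, such that
$$\widetilde{\mathfrak D}=\mathfrak D\times_{\mathfrak M}\widetilde{\mathfrak M},\qquad \widetilde M=\overline M\times_{\mathfrak M}\widetilde{\mathfrak M}$$
have the following properties.

1. $\widetilde{\mathfrak D}$ is smooth and parametrizes pairs $(C,D)$ with twisted fields. The forgetful map to $\mathfrak D$ is proper, birational, and an isomorphism over smooth curves.
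2. $\widetilde M$ is Deligne–Mumford and proper over $\overline M$. For every $H$ and every open $U\subset\overline M_H$, we have $U\times_{\mathfrak D}\widetilde{\mathfrak D}\cong U\times_{\overline M}\widetilde M$ over $U$.
3. $\widetilde M$ has smooth irreducible components and normal crossing singularities: it is locally cut out of a smooth variety by monomials in local coordinates.
4. The locus $\widetilde M_{\rm sm}$ of maps with smooth domain maps isomorphically onto the corresponding locus of $\overline M$. Its complement in its closure $\widetilde M^{\rm mc}$, the main component, is a simple normal crossing divisor.
5. For every $k\ge1$, the complex $R\pi_*f^*\mathcal O(k)$ is locally diagonalizable on $\widetilde M$. In particular, on $\widetilde M^{\rm mc}$ the sheaf $\pi_*f^*\mathcal O(k)$ is locally free.

Here *locally diagonalizable* [HL2] means locally represented by a diagonal matrix in which each diagonal entry divides the next.

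This contains the main theorem of Hu and Niu [HN, Theorem 1.3]. Parts 3–5 give their conditions $(\mathsf{mr}_1)$–$(\mathsf{mr}_4)$. As in their proof [HN, §5.6], the "smooth locus" in those conditions is the locus of smooth domains; see the final remark.

### Previous results

Genus one was treated by Vakil–Zinger [VZ], Hu–Li [HL1] and Ranganathan–Santos-Parker–Wise [RSW].

In genus two, Hu, Li and Niu [HLN] constructed a resolution by three rounds of blow-ups of $\mathfrak D$, two of which have several phases. Hu and Niu [HN] obtained the version with twisted fields by nine applications of a theory of "treelike structures". Both proofs rest on explicit matrix formulas that depend on the shape of the curve. Both end by gluing spaces built from different hyperplanes. They diagonalize the complex on the whole space for $k=1$, and on the main component for $k>1$. To treat $k>1$ on the whole space, [HLN, Theorem 4] uses a separate stack for each $k$.

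Battistella and Carocci [BC] desingularized the main component using admissible covers, logarithmic geometry and Gorenstein curves. The blow-ups of [HL2] and [CMMP] diagonalize the complexes in every genus, but need not be smooth. I know of no other proof of the full theorem.

### What is new

The matrix that defines $\overline M$ locally evaluates differentials at the points of $D$. We do not diagonalize it on a blow-up of $\mathfrak D$. Instead we diagonalize the larger module $V$ spanned by *all Taylor coefficients* along $D$. This has three consequences.

- $V$ depends only on the weighted curve, so there is nothing to glue.
- The structure of $V$ follows from a local calculation on $\overline M_{2,1}$ and $\overline M_{2,2}$. No enumeration of dual graphs is needed.
- The gap between $V$ and the original matrix is controlled by the fact that a differential in genus two has two zeros.

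The theorem is also stronger than those of [HLN, HN] in two respects. The resolution is pulled back from $\mathfrak M$, and part 5 holds on all of $\widetilde M$.

Our tower is not economical, and we do not claim that it is isomorphic to theirs. We use no result of [HN], [HLN] or [BC], and no resolution theorem. The inputs are standard facts about nodal curves [DM, K].

Several ideas are borrowed. The matrix is from [HL1]. Its relation to conjugate points is from [HLN], where explicit versions of Lemma 2 appear. Ordering monomials is central to [RSW] and [BC], and logarithmic derivative ideals are central to [ATW]. Lemma 1 is a classical algorithm; compare [DP] and [G].

## 2. Elementary tools

Local statements are made étale locally, near a closed point of a smooth chart. The *boundary* is the locus of singular curves. On each smooth space below it is a normal crossing divisor, locally $t_1\cdots t_r=0$.

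### Monomials

A *Laurent monomial* is a unit times $\prod t_i^{a_i}$ with $a_i\in\mathbb Z$. It is a *monomial* if all $a_i\ge0$. Two Laurent monomials are *comparable* if one is a regular multiple of the other. Unique factorization gives:

**(M)** A function that is invertible off the boundary is a Laurent monomial.

Call a function $\kappa$ *transverse* if it is a unit, or if $\kappa,t_1,\dots,t_r$ are part of a system of local coordinates.

Let $\mathcal D(g)$ be the ideal generated by $g$ and its first derivatives along vector fields tangent to the boundary. Then $\mathcal D(\mu g)=\mu\mathcal D(g)$ for a monomial $\mu$, and $\mathcal D(\kappa)=(1)$ exactly when $\kappa$ is transverse. Therefore:

**(D)** If $\mathcal D(g)=(\mu)$ for a monomial $\mu$, then $g=\mu\kappa$ with $\kappa$ transverse.

By the chain rule, $\mathcal D$ commutes with pullback along *log smooth* maps, meaning maps that are surjective on logarithmic tangent bundles. A blow-up of an intersection of boundary branches is log smooth. So is $\overline M_{2,m+1}\to\overline M_{2,m}$, which is locally a projection or of the form $t=uv$.

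**Lemma 1.** Let $\mathfrak X$ be a smooth stack of finite type whose normal crossing boundary is a sum of smooth divisors $B_i$. Fix $N$. After finitely many blow-ups of intersections of two boundary divisors, any two Laurent monomials on $\mathfrak X$ with exponents in $[-N,N]$ become locally comparable.

*Proof.* Their quotient is a local equation of one of finitely many divisors $A=\sum a_iB_i$. It suffices to make one such $A$ locally effective or anti-effective, since this property persists under pullback.

Call $(B_i,B_j)$ a *bad pair* if the two divisors meet and $a_i>0>a_j$. Its *gap* is $a_i-a_j$. Blow up $B_i\cap B_j$ for a bad pair of largest gap. This separates $B_i$ from $B_j$. The exceptional divisor $E$ has coefficient $a_i+a_j$, strictly between $a_j$ and $a_i$.

A divisor $B_l$ that meets $E$ previously met both $B_i$ and $B_j$. So a new bad pair $(E,B_l)$ has smaller gap than the old bad pair $(B_i,B_l)$. Likewise, a new bad pair $(B_l,E)$ has smaller gap than $(B_l,B_j)$. Thus either the largest gap drops, or fewer pairs attain it. Eventually no bad pair remains. ∎

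### Twisted fields

Let $Z$ be a smooth closed substack of a smooth stack $\mathfrak X$, with ideal $\mathcal I$. A *twisted field along $Z$* on a family $\xi:T\to\mathfrak X$ is an invertible quotient of $\xi^*\mathcal I$. Since $\operatorname{Sym}\mathcal I=\bigoplus\mathcal I^m$, the stack of objects with a twisted field is $\operatorname{Bl}_Z\mathfrak X$.

Concretely, suppose $Z$ is cut out by parameters $\zeta_i$, viewed as sections of line bundles $L_i$. A twisted field is then a line subbundle $\ell\subset\bigoplus L_i$ containing the section $(\zeta_i)$. At a point outside $Z$ it is unique. At a point of $Z$ it is an element of
$$\bigsqcup_{F\ne\varnothing}\mathring{\mathbb P}\Big(\bigoplus_{i\in F}L_i\Big),$$
where $F$ runs over sets of indices and $\mathring{\mathbb P}$ means that all coordinates are nonzero.

These are the twisted fields of [HN, §2.5] for a tree whose edges all issue from the root, with $F$ the set of dominant edges. We need no other trees.

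## 3. Differentials in genus two

For $d=0$ the theorem holds without blowing up, because $\overline M=\overline M_2\times\mathbb P^n$. From now on assume $d\ge1$.

Let $\mathbb E=\pi_*\omega$ be the Hodge bundle, of rank two. Fix a smooth atlas $S\to\mathfrak M$ of finite type. Let $S_m\to S$ parametrize $m$ distinct smooth points $p_1,\dots,p_m$ of the curve.

After trivializing $p_i^*\omega$, evaluation at $p_i$ is a vector $e_i\in\mathbb E^\vee$. Put $\Delta_{ij}=\det(e_i,e_j)$. Both are defined up to units.

**Lemma 2.** Locally on $S_m$, for distinct $i,j,l$:

- (a) the entries of $e_i$ generate a monomial ideal;
- (b) $\mathcal D(\Delta_{ij})$ is a monomial ideal;
- (c) there is a Laurent monomial $\nu_{ijl}$ such that $\Delta_{il}\equiv\nu_{ijl}\pmod{\Delta_{ij}}$ off the boundary.

*Proof.* Forget the weights and the points, and stabilize the curve. Let $q_i$ be the image of $p_i$ in the universal stable curve $\overline{\mathcal C}\to\overline M_2$. Stabilization does not change $\mathbb E^\vee=R^1\pi_*\mathcal O$.

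**(a)** By (M), evaluation at $p_i$ and evaluation at $q_i$ differ by a Laurent monomial factor. So we compute the base ideal of $\omega$ on $\overline{\mathcal C}$.

A smooth point is never a base point. Otherwise Serre duality would give a function with a single simple pole. That pole would lie on a smooth rational component all of whose nodes are separating, which is impossible on a stable curve of genus two. A nonseparating node is not a base point, because some differential has nonzero residue there.

At a separating node $uv=t$ all residues vanish, so the base ideal lies in $(u,v)$. Each genus one half of the fibre carries a nowhere vanishing differential. Extended by zero, these two differentials are unit multiples of $u\cdot du/u$ and $v\cdot dv/v$ near the node. By Nakayama's lemma the base ideal is $(u,v)$. Finally, $u(q_i)$ and $v(q_i)$ are monomials by (M).

**A formula for $\Delta_{ij}$.** The hyperelliptic involution $\sigma$ extends to $\overline{\mathcal C}$, since the automorphism scheme is finite over the normal base [DM]. On a smooth curve, the differential vanishing at $q_i$ has divisor $q_i+\sigma q_i$. So off the boundary, $\Delta_{ij}$ is a reduced equation of $\{q_j=\sigma q_i\}$.

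If $q_j\ne\sigma q_i$ at our point, $\Delta_{ij}$ is therefore a monomial. Otherwise let $z$ be a fibre coordinate at $q_j$, taking $z=u$ at a node. Then (M) gives
$$\Delta_{ij}=(\text{Laurent monomial})\cdot g_{ij},\qquad g_{ij}=z(q_j)-z(\sigma q_i).\tag{1}$$

**(c)** This is immediate if $\Delta_{ij}$ or $\Delta_{il}$ is a monomial. Otherwise (1) applies to both, with the same $z$. The difference $g_{il}-g_{ij}=z(q_l)-z(q_j)$ is invertible off the boundary, because $p_l\ne p_j$. It is therefore a monomial, which proves (c).

**(b)** We may assume that (1) applies. The function $g_{ij}$ is pulled back along the stabilization map $S_m\to\overline M_{2,2}$ that remembers $p_i$ and $p_j$. This map is log smooth: after adding enough points to make the curve stable, it becomes a smooth map respecting the boundary, followed by forgetful maps. So it suffices to show that $\mathcal D(g_{ij})$ is monomial on $\overline M_{2,2}$.

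We use Knudsen's description [K, §2]. The map
$$\overline M_{2,2}\to\overline{\mathcal C}\times_{\overline M_2}\overline{\mathcal C}$$
is an isomorphism except where both points are the same node. The boundary is the union of the diagonal and the preimage of the boundary of $\overline M_2$. Over a doubled node, where $u_iv_i=u_jv_j$, the map is the small resolution with chart
$$u_j=\lambda u_i,\qquad v_i=\lambda v_j,\tag{2}$$
and a second chart with $i$ and $j$ exchanged. In (2) the functions $u_i,v_j,\lambda$ are coordinates. The boundary is $u_iv_j\lambda(\lambda-1)=0$, together with the branches of the other nodes.

The involution fixes each node, because distinct nodes have independent smoothing parameters. In suitable coordinates it is $z\mapsto-z$ at a smooth fixed point, and $(u,v)\mapsto(-u,-v)$ or $(v,u)$ at a node. Indeed, at a smooth point one replaces $z$ by $z-\sigma z$. At a node, $\sigma u$ is a unit times $u$ or $v$, and one rescales $u$ and $v$ inversely by a square root of that unit.

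Since $\Delta_{ij}=-\Delta_{ji}$, we need only the first chart. There are four cases.

| At our point | $g_{ij}$ | $\mathcal D(g_{ij})$ |
|---|---|---|
| $q_i\ne q_j$, so both are smooth | $z(q_j)-z(\sigma q_i)$ | $(1)$ |
| $q_i=q_j$ is smooth | $z(q_j)+z(q_i)$ | $(1)$ |
| node with $\sigma(u,v)=(-u,-v)$ | $u_i(\lambda+1)$ | $(u_i)$ |
| node with $\sigma(u,v)=(v,u)$ | $\lambda(u_i-v_j)$ | $\lambda\cdot(u_i,v_j)$ |

In the first row, differentiate by moving $q_j$. In the second, translate both points together. In the last two, use $\lambda(\lambda-1)\partial_\lambda$ and $u_i\partial_{u_i}$ respectively. All four ideals are monomial. ∎

For a section $p$ of the smooth locus with fibre coordinate $z$, let $V(p)\subset\mathbb E^\vee$ be the submodule generated by the functionals
$$h\,dz\longmapsto(\partial_z^rh)(p),\qquad r\ge0.$$
It does not depend on $z$.

**Lemma 3.** There is a coherent subsheaf $V\subset\mathbb E^\vee$ on $\mathfrak M$ such that:

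- (a) its pullback to $\mathfrak D$ is $\sum_{p\in D}V(p)$;
- (b) every closed point of $S$ lifts to a point of some $S_m$, with $m\ge3$, near which $e_1,\dots,e_m$ generate $V$.

*Proof.* Work over a strictly henselian Noetherian local base. Let $Y$ be a component of the closed fibre with the nodes removed. For a submodule $W\subset\mathbb E^\vee$ of finite colength, let $\theta$ be the tautological section of $(\mathbb E^\vee/W)\otimes\omega$ along $Y$. Take a section $p$ through $Y$, and a sequence of sections through infinitely many distinct points of $Y$. We claim that the following are equivalent:

- $\theta=0$;
- $V(p)\subset W$;
- $W$ contains the evaluations at all sections of the sequence.

The first condition clearly implies the others. Suppose $\theta\ne0$, and filter $\mathbb E^\vee/W$ by copies of the residue field. By flatness, the leading term of $\theta$ is a nonzero differential on the integral curve $Y$. It has a nonzero Taylor series at $p$ and only finitely many zeros. So the other two conditions fail.

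By Krull's intersection theorem, every submodule is an intersection of such $W$. Hence $V(p)$ depends only on $Y$, and it is generated by finitely many evaluations at distinct points of $Y$.

The first conclusion shows that the two pullbacks of $\sum_{p\in D}V(p)$ to $\mathfrak D\times_{\mathfrak M}\mathfrak D$ agree. So this subsheaf descends, which proves (a).

The second conclusion gives, locally on $S$, disjoint sections on the components of positive weight whose evaluations generate $V$. We may add sections so that there are $m\ge3$ of them. Near the corresponding point of $S_m$, the $e_i$ lie in $V$ by the first conclusion, and generate it by Nakayama's lemma. ∎

## 4. The construction

Let $I_1$ be the ideal generated by the entries of elements of $V$. Let $I_2$ be the ideal generated by determinants of pairs of elements. On smooth curves $V=\mathbb E^\vee$, so both are the unit ideal off the boundary. We make them invertible in two rounds.

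### Round 1: order the monomials

By quasi-compactness, Lemma 2 on $S_1,S_2,S_3$ involves finitely many Laurent monomials on finitely many charts: the generators in (a) and (b), and the $\nu_{ijl}$. Call these and their pullbacks *listed*. Each assertion of that lemma involves at most three points, so the list serves for every $S_m$.

First perform the barycentric blow-up of the boundary of $\mathfrak M$. That is, blow up the strict transform of the locus of curves with at least $r$ nodes, for $r$ decreasing to $2$. The boundary becomes a sum of smooth divisors, one for each $r\ge1$.

Then apply Lemma 1, with $N$ bounding the exponents of the listed monomials. We obtain a log smooth map $\mathfrak M'\to\mathfrak M$ such that all listed monomials are locally comparable on $S_m\times_{\mathfrak M}\mathfrak M'$.

**Lemma 4.** On $\mathfrak M'$, the ideal $I_1$ is invertible. Locally,
$$I_2=\mu\cdot(\kappa,\nu),\tag{3}$$
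with $\mu,\nu$ monomials and $\kappa$ transverse.

*Proof.* Work on $S_m\times_{\mathfrak M}\mathfrak M'$, where $e_1,\dots,e_m$ generate $V$ by Lemma 3(b). By Lemma 2(a) and comparability, $I_1=(a)$ for a monomial $a$. After renumbering and changing basis, $e_1=(a,0)$. All entries are divisible by $a$, so
$$I_2=(\Delta_{12},\dots,\Delta_{1m}).$$

By Lemma 2(b) and comparability, the ideals $\mathcal D(\Delta_{1l})$ are generated by single monomials and are totally ordered. Renumber so that $\mathcal D(\Delta_{12})=(\mu)$ is the largest. Then $\mu$ divides every $\Delta_{1l}$, and (D) gives $\Delta_{12}=\mu\kappa$ with $\kappa$ transverse. If $\kappa$ is a unit, take $\nu=1$.

Otherwise $K=\{\kappa=0\}$ is smooth, and the $t_i$ remain coordinates on $K$. For $l\ge3$, Lemma 2(c) shows that the regular function $\Delta_{1l}/\mu$ equals $\nu_{12l}/\mu$ on $K$. Hence $\nu_{12l}/\mu$ has nonnegative exponents, and
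$$I_2=\mu\cdot(\kappa,\ \nu_{123}/\mu,\ \dots,\ \nu_{12m}/\mu).$$
These monomials are comparable. Take $\nu$ to be one that divides the rest. ∎

### Round 2: blow up where $I_2$ is not invertible

Remove the divisorial part of $I_2$. What remains is a globally defined ideal $J$, locally $(\kappa,\nu)$. The local branches of its zero locus are the smooth sets $\{\kappa=t=0\}$, where $t$ is a boundary coordinate dividing $\nu$.

Each branch lies in exactly one boundary divisor, and different branches lie in different divisors. So two branches cannot belong to the same irreducible component. Thus every irreducible component $Z$, with its reduced structure, is smooth and is locally of the form $\{\kappa=t=0\}$.

Blow up one such $Z$. The stack stays smooth and its boundary stays simple normal crossing. There are two charts.

- Where $t=\kappa t'$, the ideal $I_2$ becomes $(\mu\kappa)$, and $\kappa$ is now a boundary coordinate.
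- Where $\kappa=t\kappa'$, it becomes $\mu t\cdot(\kappa',\nu/t)$, with $\kappa'$ transverse.

So the form (3) persists, and we can repeat.

The hypersurface $\{\kappa'=0\}$ maps isomorphically onto $\{\kappa=0\}$. Hence the zero scheme of the new $J$ is identified with a strictly smaller closed substack of the old one: $(\kappa,\nu)$ is replaced by $(\kappa,\nu/t)$. By Noetherian induction the process stops.

Call the result $\widetilde{\mathfrak M}$. On it, $I_1$ and $I_2$ are invertible, with monomial generators by (M). The listed monomials remain comparable.

## 5. A normal form for the evaluation matrix

Let $X\subset S_d\times_{\mathfrak M}\widetilde{\mathfrak M}$ be the open set where $D=p_1+\dots+p_d$ has the prescribed multidegree. This is a smooth atlas of $\widetilde{\mathfrak D}$.

Let $\partial_i$ be the local vector field that moves $p_i$ along a fibre coordinate, fixing the curve and the other points. It is tangent to the boundary.

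**Proposition 5.** Near $x\in X$, one can number the points and choose a basis $\omega_1,\omega_2$ of $\mathbb E$ so that
$$V=(a)\oplus(b),\qquad e_1=(a,0),\qquad e_i=(a\alpha_i,b\beta_i).$$
Here $a\mid b$ are monomials, and $a,b,\omega_1,\omega_2$ are independent of $p_2,\dots,p_d$. Moreover, one of the following holds.

- **(I)** $\alpha_i(x)=0$ for all $i\ge2$.
- **(II)** $\beta_2(x)\ne0$.
- **(III)** All $\beta_i$ vanish at $x$, and $\partial_2\beta_2(x)\ne0$. The functions $\beta_3,\dots,\beta_d$ are monomials, and $\beta_3$ divides them all.

*Proof.* By Lemma 3(a), $V$ is generated by the vectors $\partial_i^re_i$. The entries of $e_i$ generate a monomial ideal by Lemma 2(a), and such an ideal is stable under $\partial_i$. So the entries of the $e_i$ already generate $I_1=(a)$.

We may therefore arrange $e_1=(a,0)$, by a change of basis that does not involve the other points. Then $V=(a)\oplus I$ for an ideal $I\subset(a)$ with $aI=I_2$. Hence $I=(b)$ for a monomial $b$.

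All Taylor coefficients of $\omega_1$ along $D$ are divisible by $a$, and those of $\omega_2$ generate $(b)$. Thus $\omega_1/a$ and
$$\eta=\omega_2/b$$
are regular near $D$, and $\beta_i=\eta(p_i)$. Also, for some $j$, the restriction of $\eta$ to the fibre $C_x$ is not identically zero near $p_j(x)$.

Suppose (I) fails and all $\beta_i$ vanish at $x$. We must obtain (III).

We first arrange $j\ne1$. If $j=1$, choose $l\ne1$ with $\alpha_l(x)\ne0$, and let $p_l$ take the role of $p_1$. Up to a unit, this replaces $\eta$ by
$$\eta-(\beta_l/\alpha_l)\,\omega_1/a,$$
which has the same restriction to $C_x$ near $D$. So after renumbering we may assume $j=2$.

Let $r\ge1$ be the order of vanishing of $\eta|_{C_x}$ at $p_2(x)$. By Weierstrass preparation, the zero scheme $F$ of $\eta$ near that point is finite and flat of degree $r$ over a neighbourhood of $x$. It is disjoint from every $p_l$ with $l\ne2$.

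On a nearby smooth fibre, $\omega_2$ has exactly two zeros, counted with multiplicity. They include $p_1$ and $F$. Therefore $r=1$, and there are no other zeros.

The equality $r=1$ says that $\partial_2\beta_2(x)\ne0$, so $\beta_2$ is transverse. The absence of other zeros says that $\beta_l$ is invertible off the boundary for $l\ge3$. Thus $\beta_l$ is a monomial.

Finally, $\Delta_{1l}=ab\beta_l$ up to a unit. By Lemma 2(c), $ab\beta_l$ and $\nu_{12l}$ agree up to a unit on the transverse hypersurface $\beta_2=0$. So they have the same exponents. The $\beta_l$ with $l\ge3$ are therefore comparable, and we renumber so that $\beta_3$ divides the rest. ∎

## 6. Proof of the theorem

### Parts 1 and 2

The map $\widetilde{\mathfrak M}\to\mathfrak M$ is a composite of blow-ups with smooth centres in the boundary. It is representable, proper, and an isomorphism over smooth curves. Since $\mathfrak D\to\mathfrak M$ is smooth, $\widetilde{\mathfrak D}\to\mathfrak D$ is a tower of the same kind. In particular, $\widetilde{\mathfrak D}$ is smooth and birational to $\mathfrak D$.

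By §2, an object of $\widetilde{\mathfrak D}$ over any scheme is a tuple $(C,D,\tau_1,\dots,\tau_s)$. Here $\tau_h$ is a twisted field on $(C,D,\tau_1,\dots,\tau_{h-1})$ along the $h$-th centre.

The lines in which these fields lie come from the curve, as in [HN]. At the start they are the smoothing lines $T'\otimes T''$ of the nodes, where $T'$ and $T''$ are the tangent lines of the two branches. A blow-up replaces the $L_i$ by $\ell$ and the $L_j\otimes\ell^{-1}$, and $\ell\cong L_i$ for each dominant $i$. So throughout Round 1 the lines are tensor products of smoothing lines and their duals. Round 2 adds the line of the conjugacy parameter $\kappa$, which is the "grafted edge" of [HN, §4.6].

By base change, $\widetilde M$ is Deligne–Mumford and proper over $\overline M$. Both fibre products in part 2 equal $U\times_{\mathfrak M}\widetilde{\mathfrak M}$.

### Local equations

Choose coordinates with $H=\{x_0=0\}$. A map in $\overline M_H$ is a pair $(C,D)$ together with $n$ sections $x_j/x_0$ of $\mathcal O(D)$, such that at each point of $D$ at least one section has a pole.

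On an affine base, $R\pi_*\mathcal O\simeq\mathcal O\oplus\mathbb E^\vee[-1]$. The sequence $0\to\mathcal O\to\mathcal O(kD)\to\mathcal O(kD)/\mathcal O\to0$ then gives, compatibly with base change,
$$R\pi_*\mathcal O(kD)\simeq\mathcal O\oplus\big[\mathcal O^{kd}\xrightarrow{\ \varphi_k\ }\mathbb E^\vee\big].\tag{4}$$
By Serre duality, $\varphi_k$ is the residue pairing. Up to nonzero constants, its columns are the $\partial_i^re_i$ with $0\le r<k$.

Take $k=1$. Apart from a factor $\mathbb A^n$, a smooth chart of $\widetilde M$ is the locus in $X\times\mathbb A^{dn}$ given by
$$a\Big(w_{1j}+\sum_{i\ge2}\alpha_iw_{ij}\Big)=0,\qquad b\sum_{i\ge2}\beta_iw_{ij}=0\qquad(1\le j\le n),\tag{5}$$
subject to the open condition that **for each $i$, some $w_{ij}$ is nonzero**.

Put $y_j=w_{1j}+\sum_{i\ge2}\alpha_iw_{ij}$. Fix a point of this chart and apply Proposition 5.

**Case (I).** Some $w_{1j}$ is nonzero, so some $y_j$ is a unit. Since $a\mid b$, the system (5) reduces to the single equation $a=0$.

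In the other two cases we bring (5) to the form
$$a\,y_j=0\ \ (1\le j\le n),\qquad b\,y_1'=0,\qquad c\,y_j'=0\ \ (2\le j\le n),\tag{6}$$
where $a\mid b\mid c$ are monomials and the functions $t_i,y_j,y_j'$ have independent differentials.

**Case (II).** Take $c=b$ and $y_j'=\sum_{i\ge2}\beta_iw_{ij}$. The functions $y_j,y_j'$ can replace $w_{1j},w_{2j}$ as coordinates.

**Case (III).** We may assume that $w_{21}$ is a unit. Put $c=b\beta_3$ and
$$h_j=\sum_{l\ge3}\frac{\beta_l}{\beta_3}w_{lj},\qquad y_1'=\beta_2w_{21}+\beta_3h_1,\qquad y_j'=h_j-\frac{w_{2j}}{w_{21}}h_1\quad(j\ge2).$$
For $j\ge2$ we have
$$\sum_{i\ge2}\beta_iw_{ij}=\frac{w_{2j}}{w_{21}}\,y_1'+\beta_3\,y_j',$$
so (5) is equivalent to (6).

At our point, $dy_1'\equiv w_{21}\,d\beta_2$ modulo the $dt_i$, and $\beta_2$ is transverse. The functions $y_j$ replace the coordinates $w_{1j}$, and the $y_j'$ with $j\ge2$ replace the $w_{3j}$. This proves independence. If $d=2$, set $\beta_3=c=0$ and omit the last group of equations in (6).

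### Parts 3 and 4

Each $y_j$ or $y_j'$ is a unit or a local coordinate. So the equations are monomial in local coordinates.

Write $y=0$ for $y_1=\dots=y_n=0$, and similarly $y'=0$. The zero set of (6) is the union of the following smooth pieces, some possibly empty.

- The piece $\{y=y'=0\}$.
- For each boundary coordinate $t$, the first applicable one of: $\{t=0\}$ if $t\mid a$; $\{t=y=0\}$ if $t\mid b$; $\{t=y=y_1'=0\}$ if $t\mid c$.

In case (I), only the pieces $\{t=0\}$ with $t\mid a$ occur.

The first piece lies in no boundary divisor. Every other piece lies in exactly one, and different pieces lie in different divisors. Hence an irreducible component of $\widetilde M$ has only one branch at each point, and is smooth. This proves part 3.

Off the boundary only the first piece remains, so it is the local model of $\widetilde M^{\rm mc}$. The $t_i$ are part of a coordinate system on it. Thus the boundary cuts out a simple normal crossing divisor on $\widetilde M^{\rm mc}$. The complement of that divisor is $\widetilde M_{\rm sm}$, where nothing was blown up. This proves part 4.

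### Part 5

We diagonalize $\varphi_k$ in (4). On $X$ its image lies in $V=(a)\oplus(b)$. If the image equals $V$, then $\varphi_k$ is a split surjection followed by $\operatorname{diag}(a,b)$, so it is diagonalizable.

In case (I), $a=0$ on $\widetilde M$, so $\varphi_k=0$ there.

In case (II), $e_1$ and $e_2$ generate $V$, so the image is $V$ for every $k$.

In case (III), $e_1$ and $\partial_2e_2$ generate $V$, so the image is $V$ for every $k\ge2$. For $k=1$, column operations reduce $\varphi_1$, apart from zero columns, to
$$\begin{pmatrix}a&0&0\\0&b\beta_2&b\beta_3\end{pmatrix}.$$
On $\widetilde M$, the equation $by_1'=0$ says that $b\beta_2$ is a multiple of $b\beta_3$. One more column operation gives $\operatorname{diag}(a,c)$.

Finally, $\widetilde M^{\rm mc}$ is smooth, so on it each diagonal entry is locally zero or a nonzerodivisor. The kernel of the restricted matrix is therefore locally free. ∎

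**Remark (the "smooth locus").** This phrase in $(\mathsf{mr}_2)$ and $(\mathsf{mr}_3)$ cannot mean the set of all nonsingular points of the main component.

Take $n=1$ and a chain $E_1\cup E_2\cup\mathbb P^1$ with $E_1,E_2$ elliptic. Let $D$ be general of multidegree $(3,0,2)$. After eliminating one variable, the equations of $\overline M$ become $t_1\ell_1+t_2\ell_2=0$. Here $t_1,t_2$ smooth the two nodes, and $\ell_1,\ell_2$ are independent linear forms in $w$.

Over the same $(C,D)$ there are thus both nonsingular points and points where $\overline M$ is an irreducible singular hypersurface. A proper birational modification of $\mathfrak D$ that leaves the former unchanged is an isomorphism near $(C,D)$, by Zariski's main theorem. It would leave the latter singular, contrary to $(\mathsf{mr}_1)$.
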